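\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{cor1}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the LDP with flat critical point]{A short proof of the large deviation principle for unimodal maps with flat critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chung and Takahasi proved the Large Deviation Principle for topologically exact $S$-unimodal maps whose critical point is non-recurrent and flat of polynomial or logarithmic order. We give a short, self-contained proof. It rests on cutting the interval into as many pieces as possible that are each mapped onto the whole interval by the $n$-th iterate. Neither the non-recurrence nor the negative Schwarzian derivative is needed. The same proof applies to topologically exact maps with non-flat critical points, and to all topologically exact $C^\infty$ interval maps.
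\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a continuous map of $X=[0,1]$ into itself, and let $|\cdot|$ be the Lebesgue measure. The first $n$ points of the orbit of $x$ define the empirical mean
$$\delta_x^n=\frac1n\sum_{i=0}^{n-1}\delta_{f^i(x)}.$$
It belongs to the space $\mathcal M$ of Borel probability measures on $X$, which is compact in the weak topology. Large deviation theory measures, on the exponential scale, how many initial points have their empirical mean in a given part of $\mathcal M$; see \cite{DZ} for background. The {\it Large Deviation Principle} (the LDP) with {\it rate function} $\mathscr I\colon\mathcal M\to[0,\infty]$ is the statement that $\mathscr I$ is lower semi-continuous and obeys two bounds:
\begin{itemize}
\item[-] (lower bound) if $\mathcal G\subset\mathcal M$ is open, then
\begin{equation}\label{low}
\liminf_{n\to\infty}\frac1n\log|\{x\in X\colon\delta_x^n\in\mathcal G\}|\geq-\inf_{\mathcal G}\mathscr I;
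\end{equation}
\item[-] (upper bound) if $\mathcal K\subset\mathcal M$ is closed, then
\begin{equation}\label{up}
\limsup_{n\to\infty}\frac1n\log|\{x\in X\colon\delta_x^n\in\mathcal K\}|\leq-\inf_{\mathcal K}\mathscr I.
\end{equation}
\end{itemize}
As usual, $\log0=-\infty$ and $\inf\emptyset=\infty$.

The uniformly hyperbolic theory is due to Takahashi \cite{Tak}, Orey and Pelikan \cite{OP}, Kifer \cite{Kif} and Young \cite{You}. Among interval maps with critical points, the first cases were treated by Chung \cite{Chu} and by Chung and Takahasi \cite{CT12}. Chung, Rivera-Letelier and Takahasi \cite{CRT} then obtained the LDP for all topologically exact maps with H\"older continuous derivative and non-flat critical points. Takahasi and Tsujii \cite{TT} removed the exactness for $S$-unimodal maps with non-flat critical point. Flat critical points were treated by Chung and Takahasi \cite{CT}, under a non-recurrence assumption. Our purpose is to give a simpler proof of the main theorem of \cite{CT}.

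We recall the setting. A map $f$ is {\it topologically exact} if every non-empty open set is mapped onto $X$ by some iterate. A $C^1$ map is {\it unimodal} if $Df$ has exactly one zero $c$, which lies in $(0,1)$ and is an extremum of $f$. Suppose that there are $C^1$ diffeomorphisms $\xi,\eta$ of $\mathbb R$ with $\xi(c)=\eta(f(c))=0$ such that
$$\eta(f(x))=|\xi(x)|^{\ell(x)}\quad\text{for all $x\neq c$ close to $c$}.$$
The critical point is called {\it flat of polynomial order} or {\it flat of logarithmic order} if, respectively,
$$\ell(x)=|x-c|^{-v(x)}\qquad\text{or}\qquad\ell(x)=u(x)\,|\log|x-c||^\alpha.$$
Here $u$ and $v$ are $C^1$ functions on $X$, positive at $c$, and $\alpha>0$.

For a $C^1$ map $f$, let $\mathcal M(f)$ be the set of invariant measures in $\mathcal M$. Each $\nu\in\mathcal M(f)$ has a finite entropy $h(\nu)$ and a Lyapunov exponent $\chi(\nu)=\int\log|Df|d\nu$. The {\it free energy} is $\mathscr F(\nu)=h(\nu)-\chi(\nu)$ on $\mathcal M(f)$, and $\mathscr F=-\infty$ on the rest of $\mathcal M$. From now on $\mathscr I$ denotes the function
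\begin{equation}\label{rate}
\mathscr I(\mu)=-\inf_{\mathcal G\ni\mu}\sup_{\mathcal G}\mathscr F,
\end{equation}
where $\mathcal G$ runs over the open neighborhoods of $\mu$ in $\mathcal M$. It is lower semi-continuous by construction. Its non-negativity will come out of the proof.

\begin{theorema}
The Large Deviation Principle with rate function $\mathscr I$ holds for every topologically exact unimodal map whose critical point is flat of polynomial or logarithmic order.
\end{theorema}

This contains \cite[Theorem A]{CT}, where it is assumed in addition that $c$ is non-recurrent and that $f$ is $C^3$ with negative Schwarzian derivative away from $c$.

The shape of the critical point enters the proof through one inequality. Throughout, an {\it interval} is a non-degenerate closed subinterval of $X$ unless stated otherwise. We say that a $C^1$ map $f$ is {\it tame} if for every $\varepsilon\in(0,1)$ there is $C\geq1$ such that
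\begin{equation}\label{tame}
\max_J|Df|\leq C\left(\frac{|f(J)|}{|J|}\right)^{1-\varepsilon}\quad\text{for every interval $J$.}
\end{equation}
A direct computation shows that the maps in Theorem A are tame (Lemma \ref{flat}). So Theorem A is a case of the following.

\begin{theoremb}
The Large Deviation Principle with rate function $\mathscr I$ holds for every tame, topologically exact $C^1$ map $f\colon X\to X$.
\end{theoremb}

Here is an outline of the proof. For each $n$, cut $X$ into the largest possible number of intervals $V$ with $f^n(V)=X$. By maximality, $f^i(V)$ is short until $i$ is close to $n$. Multiplying \eqref{tame} along these images, we get a telescoping product, which shows that $|V|$ and $1/\max_V|Df^n|$ agree up to a sub-exponential factor. Any disjoint family of the intervals $V$ is a topological horseshoe for $f^n$. The upper bound follows by putting a Bernoulli measure on this horseshoe, and the lower bound by concatenating the intervals $V$ at random.

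The idea of bounding Lebesgue measure by the free energy of a measure on a horseshoe is taken from \cite{Chu,CT12,CRT,CT}. There the branches of the horseshoe are diffeomorphisms with controlled distortion, and producing them is the main work. It is done in \cite{CRT} by the Uniform Scale Lemma, and in \cite{CT} by an inducing scheme with a specification-like property, which requires a detailed study of return times. We depart from these proofs in two ways.

First, we let the branches fold. To bound a free energy from below one needs only a lower bound on the entropy and an {\it upper} bound on the derivative, and critical points inside a branch harm neither. So no inducing scheme, Koebe Principle or Ma\~n\'e's theorem is needed.

Second, we allow the loss $\varepsilon$ in \eqref{tame}. The case $\varepsilon=0$ is the estimate used in \cite{CRT} to get sub-exponential distortion bounds, of which our Proposition \ref{key} is an analogue. Its failure at a flat critical point is the obstacle pointed out in \cite{CT}. The loss turns out to be harmless, because it telescopes too.

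We also prove the lower bound, which \cite{CT} quotes from \cite{Chu,CRT}. Like those proofs and that of \cite{You}, ours glues orbit segments, but it needs neither Katok's horseshoe theorem nor the ergodic decomposition.

Tameness is easy to check for other maps as well; see Appendix A.

\begin{cor1}
Let $f\colon X\to X$ be topologically exact. Assume that either
\begin{itemize}
\item[(i)] $f$ is $C^1$ and all its critical points are non-flat, or
\item[(ii)] $f$ is $C^\infty$.
\end{itemize}
Then the Large Deviation Principle holds with rate function $\mathscr I$.
\end{cor1}

Case (i) is the main theorem of \cite{CRT} without the H\"older assumption. Case (ii) puts no restriction on the critical set, and we have not found it in the literature. We do not decide whether tameness can be dropped from Theorem B. Takahasi and Tsujii \cite{TT} consider it plausible that the LDP fails for some $S$-unimodal map with flat critical point.

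The method also gives \cite[Theorem B]{CT} in a few lines, again without non-recurrence. A {\it post-critical measure} is a limit of a subsequence of $\{\delta_c^n\}_{n\geq1}$.

\begin{theoremc}
For a map as in Theorem A, $\mathscr I$ vanishes at every post-critical measure.
\end{theoremc}

The finer description of the zeros of $\mathscr I$ in \cite{CT} is not revisited here.

Sect.~2 contains the estimates common to both bounds. We prove the upper bound in Sect.~3 and the lower bound in Sect.~4, which completes the proofs of Theorems A and B. Theorem C is proved in Sect.~5, and the Corollary in Appendix A.

\section{Preliminaries for the two bounds}

In Sect.~\ref{s:flat} we check that the maps in Theorem A are tame. In Sect.~\ref{s:part} we define the partitions, and in Sect.~\ref{s:key} we estimate the lengths of their elements. We write
$$L=\max_X|Df|\qquad\text{and}\qquad a(J)=\frac{|f(J)|}{|J|}.$$
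By the Mean Value Theorem, $\min_J|Df|\leq a(J)\leq L$ for every interval $J$. An exact map is onto, and so has $L\geq1$.

Apart from the weak law of large numbers, we use only the following textbook properties of the entropy $h(g,\mu)$ of a continuous map $g$ of a compact metric space \cite[Chapters 4 and 8]{Wal}. It is affine in $\mu$, does not increase on passing to a factor, and satisfies $h(g^q,\mu)=q\,h(g,\mu)$. It equals $-\sum p_j\log p_j$ for the Bernoulli shift with weights $p_j$. It is the limit of $h(g,\mu,\mathcal A)$ along any sequence of finite Borel partitions $\mathcal A$ whose diameters tend to $0$.

\subsection{Flat critical points}\label{s:flat}
The first half of the next proof is close to the computation of $Df$ in \cite[Sect.~4.1]{CT}.

\begin{lemma}\label{flat}
A unimodal map whose critical point is flat of polynomial or logarithmic order is tame.
\end{lemma}

\begin{proof}
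Let $\varepsilon\in(0,1)$. Put $\psi(x)=|f(x)-f(c)|$ and $t=|x-c|$. Near $c$ we have $\eta\circ f=e^{-w}$ with $w=-\ell\log|\xi|$. Since $\eta$ is a diffeomorphism vanishing at $f(c)$,
\begin{equation}\label{comp}
\psi\asymp e^{-w}\quad\text{and}\quad|Df|\asymp|Dw|e^{-w}
\end{equation}
near $c$, where $\asymp$ means that the ratio lies between two positive constants. As $x\to c$ we have $\ell\to\infty$, $\log|\xi|/\log t\to1$ and $(x-c)D\xi/\xi\to1$. Hence
\begin{equation}\label{wlarge}
w/|\log t|\to\infty,
\end{equation}
and
$$(x-c)\frac{Dw}{w}=(x-c)\frac{D\ell}{\ell}+\frac{1+o(1)}{\log t}.$$
The right-hand side is $-v(c)+o(1)$ in the polynomial case, and $(\alpha+1+o(1))/\log t$ in the logarithmic case. In both cases $1\leq|Dw|/w\leq t^{-2}$ near $c$, and \eqref{wlarge} gives $1\leq|Dw|\leq e^{\varepsilon w}$ near $c$. By \eqref{comp} there is $C\geq1$ such that
\begin{equation}\label{psi}
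C^{-1}\psi\leq|Df|\leq C\psi^{1-\varepsilon}
\end{equation}
near $c$. The functions $\psi$ and $Df$ are continuous and vanish only at $c$. So, with a larger $C$, \eqref{psi} holds on all of $X$.

Let $J$ be an interval and $m=\max_J\psi$. If $\min_J\psi\leq m/2$, then $a(J)\geq|f(J)|\geq m/2$. Otherwise $a(J)\geq\min_J|Df|\geq m/(2C)$. In either case
$$\max_J|Df|\leq Cm^{1-\varepsilon}\leq2C^2a(J)^{1-\varepsilon}.\qedhere$$
\end{proof}

\subsection{Maximal partitions}\label{s:part}
From here to the end of Sect.~4, $f$ is as in Theorem B.

Let $n\geq1$. Consider the ways of cutting $X$ into finitely many intervals $V$, with disjoint interiors, such that $f^n(V)=X$ for each $V$. The trivial division $\{X\}$ is one of them, and none has more than $L^n$ elements. Fix one with the largest number of elements, and call it $\mathcal V_n$. The map $f^n$ need not be monotone on its elements.

The next lemma replaces the lemmas on shrinking of pull-backs used in \cite{CRT,CT}.

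\begin{lemma}\label{short}
For every $\delta>0$ there is an integer $M\geq1$ such that $|f^i(V)|<\delta$ whenever $V\in\mathcal V_n$ and $0\leq i\leq n-M$.
\end{lemma}

\begin{proof}
Divide $X$ into finitely many intervals of length at most $\delta/4$. Any interval $J$ with $|J|\geq\delta/2$ contains one of them. By exactness there is therefore $M$ such that $f^m(J)=X$ for all such $J$ and all $m\geq M$.

Suppose that $|f^i(V)|\geq\delta$ with $i\leq n-M$. Take two points of $V$ which $f^i$ sends to the two endpoints of $f^i(V)$, and between them a point which $f^i$ sends to the midpoint. Cut $V$ at this point. Both pieces have $f^i$-image of length at least $\delta/2$, so $f^n$ maps both onto $X$. This contradicts the maximality of $\mathcal V_n$.
\end{proof}

By Lemma \ref{short} and uniform continuity, every continuous $\phi\colon X\to\mathbb R$ satisfies
\begin{equation}\label{osc}
\max_{V\in\mathcal V_n}\sum_{i=0}^{n-1}\Bigl(\max_{f^i(V)}\phi-\min_{f^i(V)}\phi\Bigr)=o(n).
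\end{equation}
We metrize $\mathcal M$ by $d(\mu,\nu)=\sup_\phi|\int\phi\,d\mu-\int\phi\,d\nu|$, the supremum being over $1$-Lipschitz functions. This metric is at most $1$ and is convex in the pair $(\mu,\nu)$. Open balls are denoted by $B(\mu,r)$. Applying \eqref{osc} to $\phi(x)=x$, we get numbers $\rho_n\to0$ such that
\begin{equation}\label{close}
d(\delta_x^n,\delta_y^n)\leq\rho_n\quad\text{for all $V\in\mathcal V_n$ and $x,y\in V$.}
\end{equation}

\subsection{Key estimate}\label{s:key}
For $V\in\mathcal V_n$ put $L_V=\max_V|Df^n|$; the value of $n$ will be clear from the context. Since $f^n(V)=X$, we have $|V|\geq1/L_V$. The reverse inequality holds up to a sub-exponential factor. This is the only place where tameness is used.

\begin{prop}\label{key}
There are numbers $\gamma_n\to0$ such that $|V|\leq e^{\gamma_nn}/L_V$ for all $n\geq1$ and $V\in\mathcal V_n$.
\end{prop}

\begin{proof}
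Let $\varepsilon\in(0,1)$. We first show that on short intervals the constant in \eqref{tame} may be taken close to $1$: there is $\delta>0$ such that
\begin{equation}\label{small}
\max_J|Df|\leq(eL)^\varepsilon a(J)^{1-\varepsilon}\quad\text{if $|J|<\delta$.}
\end{equation}
By \eqref{tame} for $\varepsilon/2$, there is $b>0$ such that $\max_J|Df|\leq a(J)^{1-\varepsilon}$ whenever $a(J)\leq b$. Choose $\delta$ so that $|Df|$ varies by at most $\varepsilon b$ on intervals shorter than $\delta$. If $|J|<\delta$ and $a(J)>b$, then
$$\max_J|Df|\leq a(J)+\varepsilon b\leq e^\varepsilon a(J)\leq(eL)^\varepsilon a(J)^{1-\varepsilon}.$$
This proves \eqref{small}.

Let $M$ be given by Lemma \ref{short} for this $\delta$, and let $V\in\mathcal V_n$. Apply \eqref{small} to $f^i(V)$ for $i\leq n-M$, and \eqref{tame} for the remaining $i<n$. Since $\prod_{i=0}^{n-1}a(f^i(V))=|f^n(V)|/|V|=1/|V|$, we obtain
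$$L_V\leq\prod_{i=0}^{n-1}\max_{f^i(V)}|Df|\leq C^M(eL)^{\varepsilon n}|V|^{-1+\varepsilon}\leq\frac{C^M(eL)^{\varepsilon n}}{|V|}.$$
Here $C$ and $M$ do not depend on $n$ or $V$, and $\varepsilon$ is arbitrary.
\end{proof}

\section{Proof of the upper bound}

In Sect.~\ref{s:horse} we attach an invariant measure to each disjoint subfamily of $\mathcal V_n$. In Sect.~\ref{s:endup} we use it to prove \eqref{up}, first for balls and then in general.

\subsection{Topological horseshoes}\label{s:horse}
The next lemma is a version of the horseshoe lemma in \cite[Sect.~3.1]{CT} that allows non-monotone branches.

\begin{lemma}\label{horse}
Let $V_1,\ldots,V_t\in\mathcal V_n$ be pairwise disjoint, $t\geq1$. There is an $f^n$-invariant probability measure $\widehat\nu$ on $V_1\cup\cdots\cup V_t$ such that the $f$-invariant measure $\nu=\int\delta_x^n\,d\widehat\nu(x)$ satisfies
$$n\mathscr F(\nu)\geq\log\sum_{j=1}^t\frac1{L_{V_j}}.$$
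\end{lemma}

\begin{proof}
Let $\Lambda$ be the compact set of points whose $f^n$-orbit stays in $V_1\cup\cdots\cup V_t$. The itinerary map $\pi\colon\Lambda\to\{1,\ldots,t\}^{\mathbb N}$ is continuous and carries $f^n$ to the shift. It is onto, by $f^n(V_j)=X$ and compactness.

Put $Z=\sum_j1/L_{V_j}$, and let $\beta$ be the Bernoulli measure with weights $p_j=1/(ZL_{V_j})$. Push $\beta$ to $\Lambda$ by the Borel section $\omega\mapsto\min\pi^{-1}(\omega)$, and let $\widehat\nu$ be a limit point of the Ces\`aro averages of the images of this measure under the iterates of $f^n$. Then $\widehat\nu$ is $f^n$-invariant and $\pi_*\widehat\nu=\beta$.

We have $\nu=\frac1n\sum_{i=0}^{n-1}f^i_*\widehat\nu$. For the map $f^n$, the measures $\widehat\nu$ and $f^i_*\widehat\nu$ are factors of each other, through $f^i$ and $f^{n-i}$. So they have the same entropy, and
$$n\,h(\nu)=h(f^n,\nu)=h(f^n,\widehat\nu)\geq-\sum_jp_j\log p_j.$$
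Since $\widehat\nu(V_j)=p_j$,
$$n\chi(\nu)=\int\log|Df^n|\,d\widehat\nu\leq\sum_jp_j\log L_{V_j}.$$
Subtracting gives $n\mathscr F(\nu)\geq-\sum_jp_j\log(p_jL_{V_j})=\log Z$.
\end{proof}

\subsection{End of the proof of the upper bound}\label{s:endup}

\begin{prop}\label{upper}
For all $\mu\in\mathcal M$ and $r>0$,
$$\limsup_{n\to\infty}\frac1n\log|\{x\in X\colon\delta_x^n\in B(\mu,r)\}|\leq\sup_{B(\mu,2r)}\mathscr F.$$
\end{prop}

\begin{proof}
Call the set on the left $E_n$. We may assume that $E_n\neq\emptyset$ and $\rho_n<r$. List from left to right the elements of $\mathcal V_n$ that meet $E_n$, and keep the odd-numbered or the even-numbered ones, whichever have the larger total length. This gives pairwise disjoint $V_1,\ldots,V_t$ with $|E_n|\leq2\sum_j|V_j|$.

Let $\nu$ be the measure from Lemma \ref{horse}. By \eqref{close}, $\delta_x^n\in B(\mu,2r)$ for every $x\in V_1\cup\cdots\cup V_t$. So $\nu\in B(\mu,2r)$ by convexity. Proposition \ref{key} and Lemma \ref{horse} give
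$$|E_n|\leq2e^{\gamma_nn}\sum_j\frac1{L_{V_j}}\leq2e^{\gamma_nn}e^{n\mathscr F(\nu)}.\qedhere$$
\end{proof}

\begin{proof}[Proof of the upper bound \eqref{up}]
Let $\mathcal K$ be closed and $s>-\inf_{\mathcal K}\mathscr I$. By \eqref{rate}, each $\mu\in\mathcal K$ has a radius $r>0$ with $\sup_{B(\mu,2r)}\mathscr F<s$. Finitely many of the balls $B(\mu,r)$ cover $\mathcal K$. By Proposition \ref{upper}, the left-hand side of \eqref{up} is at most $s$.
\end{proof}

\section{Proof of the lower bound}

Fix $\mu\in\mathcal M(f)$. Assign each common endpoint of two elements of $\mathcal V_n$ to one of the two, so as to get a true partition. Let $p_V$ be the $\mu$-measure of the atom corresponding to $V\in\mathcal V_n$, and put
$$H_n=-\sum_{V\in\mathcal V_n}p_V\log p_V,\qquad\chi_n=\sum_{V\in\mathcal V_n}p_V\log L_V.$$
In Sect.~\ref{s:ent} we compare these numbers with $h(\mu)$ and $\chi(\mu)$. In Sect.~\ref{s:endlow} we bound the Lebesgue measure from below in terms of $H_n-\chi_n$.

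\subsection{Entropy and Lyapunov exponent}\label{s:ent}
The entropy estimate below borrows a device from Misiurewicz's proof of the variational principle; see \cite[Chapter 8]{Wal}.

\begin{lemma}\label{ent}
We have $\displaystyle\limsup_{n\to\infty}H_n/n\geq h(\mu)$ and $\displaystyle\limsup_{n\to\infty}\chi_n/n\leq\chi(\mu)$.
\end{lemma}

\begin{proof}
Let $q,s\geq1$ be integers. Let $\mathcal A$ be a partition of $X$ into $s$ intervals of length $1/s$, not necessarily closed, and let $M$ be given by Lemma \ref{short} for $\delta=1/s$. If $V\in\mathcal V_{kq}$, then $f^{jq}(V)$ meets at most two atoms of $\mathcal A$ for all but at most $M$ indices $j\in\{0,\ldots,k-1\}$. So $V$ meets at most $2^ks^M$ atoms of $\bigvee_{j=0}^{k-1}f^{-jq}\mathcal A$, and
$$H_\mu\Bigl(\bigvee_{j=0}^{k-1}f^{-jq}\mathcal A\Bigr)\leq H_{kq}+k\log2+M\log s.$$
Divide by $k$, and let $k\to\infty$ and then $s\to\infty$. This gives $q\,h(\mu)\leq q\limsup_nH_n/n+\log2$. Since $q$ is arbitrary, the first inequality follows.

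For $K>0$ the function $\phi_K=\max\{\log|Df|,-K\}$ is continuous. By \eqref{osc},
$$\log L_V\leq\sum_{i=0}^{n-1}\phi_K(f^i(x))+o(n),$$
uniformly in $V\in\mathcal V_n$ and $x\in V$. Integrating against $\mu$ gives $\chi_n\leq n\int\phi_K\,d\mu+o(n)$. As $K\to\infty$, the integral decreases to $\chi(\mu)$.
\end{proof}

Since $L_V\geq1$, the lemma shows in particular that $\chi(\mu)\geq0$. Hence $\mathscr F(\mu)$ is finite.

\subsection{End of the proof of the lower bound}\label{s:endlow}

\begin{prop}\label{lower}
Let $r>0$, and let $n$ satisfy $2\rho_n<r$. Then
$$\liminf_{N\to\infty}\frac1N\log|\{x\in X\colon\delta_x^N\in B(\mu,r)\}|\geq\frac{H_n-\chi_n}{n}.$$
\end{prop}

\begin{proof}
For a word $\mathbf V=V_0\cdots V_{k-1}$ in the alphabet $\mathcal V_n$, let $[\mathbf V]$ be the set of $x$ such that $f^{jn}(x)\in V_j\setminus\partial V_j$ for $0\leq j<k$. Here $\partial V_j$ is the pair of endpoints. Distinct words of length $k$ give disjoint sets. The image $f^n([\mathbf V])$ contains all but at most two points of $[V_1\cdots V_{k-1}]$, which we read as $X$ if $k=1$. Moreover $f^n$ is $L_{V_0}$-Lipschitz on $V_0$. By induction,
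\begin{equation}\label{cyl}
|[\mathbf V]|\geq\prod_{j=0}^{k-1}\frac1{L_{V_j}}.
\end{equation}

Pick a point $x_V$ in each $V\in\mathcal V_n$, and put $\mu'=\sum_Vp_V\delta^n_{x_V}$. By invariance $\mu=\int\delta_x^n\,d\mu(x)$, so \eqref{close} gives $d(\mu',\mu)\leq\rho_n$. Let $0<\varepsilon<r-2\rho_n$. Give the word $\mathbf V$ the probability $P(\mathbf V)=\prod_jp_{V_j}$, and call it {\it good} if $P(\mathbf V)>0$ and
$$d\Bigl(\frac1k\sum_{j=0}^{k-1}\delta^n_{x_{V_j}},\mu'\Bigr)<\varepsilon,\qquad
\frac1k\sum_{j=0}^{k-1}\log\frac1{p_{V_j}L_{V_j}}>H_n-\chi_n-\varepsilon.$$
Both inequalities hold once the frequency of each letter $V$ is close enough to $p_V$. By the weak law of large numbers, the good words have total probability at least $1/2$ for all large $k$. Then \eqref{cyl} gives
$$\sum_{\mathbf V\text{ good}}|[\mathbf V]|\geq\sum_{\mathbf V\text{ good}}P(\mathbf V)\prod_{j=0}^{k-1}\frac1{p_{V_j}L_{V_j}}\geq\frac12e^{k(H_n-\chi_n-\varepsilon)}.$$

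Given a large $N$, let $k$ be the integer part of $N/n$, and let $x\in[\mathbf V]$ for a good word of length $k$. We have $d(\delta_x^N,\delta_x^{kn})\leq n/N$ and $\delta_x^{kn}=\frac1k\sum_j\delta^n_{f^{jn}(x)}$. So \eqref{close} gives
$$d(\delta_x^N,\mu)\leq\frac nN+\rho_n+\varepsilon+\rho_n<r.$$
Hence the lower limit in the statement is at least $(H_n-\chi_n-\varepsilon)/n$. Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of the lower bound \eqref{low}]
Let $\mathcal G$ be open and $\mu\in\mathcal G\cap\mathcal M(f)$. Choose $r>0$ with $B(\mu,r)\subset\mathcal G$. Proposition \ref{lower} applies to all large $n$, and $\limsup_n(H_n-\chi_n)/n\geq\mathscr F(\mu)$ by Lemma \ref{ent}. Since $\mathscr F=-\infty$ outside $\mathcal M(f)$, it follows that
$$\liminf_{N\to\infty}\frac1N\log|\{x\in X\colon\delta_x^N\in\mathcal G\}|\geq\sup_{\mathcal G}\mathscr F\geq-\inf_{\mathcal G}\mathscr I.$$
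The last inequality is immediate from \eqref{rate}.
\end{proof}

Taking $\mathcal G=\mathcal M$ shows that $\mathscr I\geq0$. Theorem B is now proved, and Theorem A follows from it and Lemma \ref{flat}.

\section{Zeros of the rate function}

\begin{proof}[Proof of Theorem C]
Let $W_n$ be an element of $\mathcal V_n$ containing $c$. By \eqref{comp} and \eqref{wlarge}, for each $k\geq1$ there is $C_k$ such that $|f(x)-f(c)|\leq C_k|x-c|^k$ on $X$. Hence
$$1=|f^n(W_n)|\leq L^{n-1}|f(W_n)|\leq2C_kL^{n-1}|W_n|^k.$$
As $k$ is arbitrary, $\frac1n\log|W_n|\to0$.

Suppose that $\delta_c^{n_i}\to\mu$ with $n_i\to\infty$, and let $r>0$. For large $i$, \eqref{close} gives $\delta_x^{n_i}\in B(\mu,r)$ for all $x\in W_{n_i}$. By Proposition \ref{upper}, $\sup_{B(\mu,2r)}\mathscr F\geq0$. This holds for every $r$, so $\mathscr I(\mu)=0$.
\end{proof}

\section*{Appendix A. Other tame maps}

A critical point $c$ of a $C^1$ map is {\it non-flat} if $|\eta(f(x))|=|\xi(x)|^{\ell_c}$ near $c$, for a constant $\ell_c>1$ and $C^1$ diffeomorphisms $\xi,\eta$ of $\mathbb R$ with $\xi(c)=\eta(f(c))=0$.

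Part (ii) of the proof below is an inequality of Landau--Kolmogorov type. Such inequalities are a standard tool in Yomdin's theory \cite{Yom}; see Burguet \cite{Bur}. For results on entropy and Lyapunov exponents of smooth interval maps with arbitrary critical sets, see Delplanque and Li \cite{DL}.

\begin{proof}[Proof of the Corollary]
By Theorem B it is enough to show that $f$ is tame. Let $\varepsilon\in(0,1)$ and let $J$ be an interval. By exactness $0<a(J)\leq L$. Constants denoted by $C$ do not depend on $J$.

(i) Non-flat critical points are isolated, so their number $m$ is finite, and $|Df(x)|\asymp\prod_c|x-c|^{\ell_c-1}$ on $X$. Remove the critical points from $J$, and let $J'$ be the middle third of a longest remaining component. Both the length of $J'$ and its distance to each critical point are at least $|J|/(3m+3)$. Hence $|x-c|\leq(3m+4)|y-c|$ for all $x\in J$, $y\in J'$ and all critical points $c$. Therefore
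$$\max_J|Df|\leq C\min_{J'}|Df|\leq C\frac{|f(J)|}{|J'|}\leq C(3m+3)L^\varepsilon a(J)^{1-\varepsilon}.$$

(ii) Fix an integer $k>1/\varepsilon$, and put $s=|J|(a(J)/L)^{1/k}\leq|J|$. Given $x\in J$, take an interval $J'\subset J$ of length $s$ containing $x$. Let $Q$ be the Taylor polynomial of order $k-1$ of $f-f(x)$ at $x$. Then
$$\max_{J'}|Q|\leq|f(J)|+s^k\max_X|D^kf|.$$
All norms on the space of polynomials of degree less than $k$ are equivalent. After rescaling $J'$ to $[0,1]$, this gives $|DQ(x)|\leq C_ks^{-1}\max_{J'}|Q|$, where $C_k$ depends only on $k$. Since $DQ(x)=Df(x)$,
$$|Df(x)|\leq C_k\Bigl(\frac{|f(J)|}{s}+s^{k-1}\max_X|D^kf|\Bigr)\leq C\Bigl(\frac{a(J)}L\Bigr)^{1-1/k}\leq Ca(J)^{1-\varepsilon}.\qedhere$$
\end{proof}

\end{document}
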